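\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mK}{\mathbb K}
\newcommand{\mH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[A short proof of kinetic propagation of chaos]{A Short Proof of Quantitative Propagation of Chaos for Kinetic McKean--Vlasov SDEs with Singular Interaction Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

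\begin{abstract}
We give a short proof of the theorem of Hao, Zhang and Zhao that, for kinetic McKean--Vlasov SDEs with interaction in Kato's class, $k$ out of $N$ particle paths have relative entropy of order $k/N$ with respect to the limit. The hypotheses are unchanged. The original proof rests on a Hilbert-space subgaussian estimate for independent copies of the limit. We instead bound a second moment in the interacting system itself. Revealing the paths one at a time splits the interaction error into orthogonal increments and conditional biases, and the chain rule controls both by the entropy.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main contributions}
A mean-field system propagates chaos if any fixed number of its particles decouple as the system grows, each following a nonlinear limit dynamics; see \cite{Szn91}. We are concerned with the rate of this convergence when the limit is the kinetic McKean--Vlasov SDE
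\begin{equation}\label{MV}
\dif X_t=V_t\,\dif t,\qquad
\dif V_t=(b+K*\mu)(t,Z_t)\,\dif t+\sqrt2\,\dif W_t .
\end{equation}
Here $Z_t=(X_t,V_t)\in\R^{2d}$ has law $\mu_t$, and $(K*\mu)(t,z):=\int K(t,z-z')\mu_t(\dif z')$.

Hao, Zhang and Zhao \cite[Theorem 1.5]{HZZ26} obtained the rate $k/N$ in path-space relative entropy for kernels $K$ in a kinetic Kato class. Such kernels may be unbounded and discontinuous. We prove the same theorem by a simpler argument, which differs from theirs in three places.
\begin{enumerate}[(i)]
\item \emph{No concentration inequality for sums.} The core of \cite{HZZ26} is a square-exponential estimate for Hilbert-space sums. It is built from a moment generating function bound, a one-step inequality and a nonlinear backward recursion, and is then transferred to the interacting system \cite[Lemmas 2.16, 2.17 and 3.1]{HZZ26}. We replace this chain by one Doob decomposition in $L^2$ (Lemma \ref{lem:sum}). This is the main simplification.
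\item \emph{A direct one-particle estimate.} In \cite[Lemma 2.11 and Corollary 2.12]{HZZ26}, a Krylov estimate for Lipschitz drifts is imported and Khasminskii's argument is run twice. We subtract a deterministic trajectory and run it once, for an explicit Gaussian process (Lemma \ref{lem:kha}).
\item \emph{No restart in time.} We bound the entropy produced during $[s,t]$ in terms of the entropy on $[0,t]$. The Markov decomposition of the entropy \cite[Corollary 2.14]{HZZ26} is then unnecessary.
\end{enumerate}

For bounded kernels, the entropy method for kinetic systems is due to Jabin and Wang \cite{JW16}. That paper and its successors \cite{JW18,Jab19,LLN20} rely on exponential moments of sums under the product law. For first-order systems with $L^p$ kernels see \cite{Han22,HRZ24,CRT26}. At the generality considered here, the only earlier proof we know is that of \cite{HZZ26}. That paper also mentions related work in progress by Galeati, Mayorcas and Weinberger, which we have not seen.

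The ingredients of our proof have the following origins. From \cite{HZZ26} we keep the idea of freezing one path and viewing the interaction as an element of $L^2([s,t];\R^d)$ for small $t-s$. The closest precedent for our decomposition is the work of Wang and Zhao \cite{WZ26}, following \cite{WZZ22}, on sequential systems with bounded kernels. They split the error at a fixed time into a martingale part and a predictable part, and treat these by exponential moments and by Pinsker's inequality respectively. Applying a transport inequality to conditional laws and summing by the chain rule is Marton's method \cite{Mar96,DGW04}. Lacker \cite{Lac23} applies such an inequality to conditional laws of mean-field diffusions, under a fixed-time square-exponential condition that excludes power singularities. The transport inequality we need is the weighted Pinsker inequality of Bolley and Villani \cite{BV05}. Our contribution is the observation that, after conditioning on whole paths, this inequality and orthogonality are enough, even for singular kernels.

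\subsection{Main results}
We work under the hypothesis of \cite{HZZ26}. The classes $\mK^d_\beta$ are recalled in Section \ref{sec:kato}.

\begin{assumption}\label{ass}
The maps $b=b_0+b_1$ and $K$ from $\R_+\times\R^{2d}$ to $\R^d$ are Borel, and for some $\kappa_0>0$,
\[
|b_0(t,0)|\le\kappa_0,\quad |\nabla_zb_0(t,z)|\le\kappa_0,\qquad
|b_1|,|K|\in\mK^d_1,\qquad |b_1|^2,|K|^2\in\mK^d_0 .
\]
\end{assumption}

As in \cite{HZZ26}, we adopt the convention $K(t,0)=0$. The particles $Z^{N,i}=(X^{N,i},V^{N,i})$, $1\le i\le N$, have joint initial law $\mu_0^{N,N}$ and solve
\begin{equation}\label{IPS}
\begin{cases}
\dif X^{N,i}_t=V^{N,i}_t\,\dif t,\\
\dif V^{N,i}_t=\Big(b(t,Z^{N,i}_t)+\frac1N\sum_{j=1}^NK(t,Z^{N,i}_t-Z^{N,j}_t)\Big)\dif t+\sqrt2\,\dif W^i_t,
\end{cases}
\end{equation}
with independent Brownian motions $W^i$. Given a weak solution $Z$ of \eqref{MV}, put
\[
\bP_{[0,t]}:=\cL(Z_{[0,t]}),\qquad
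\bP^{N,k}_{[0,t]}:=\cL\big(Z^{N,1}_{[0,t]},\dots,Z^{N,k}_{[0,t]}\big).
\]

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there is $\delta=\delta(d,\kappa_0,b_1,K)>0$ with the following property. For every weak solution of \eqref{MV}, every $N\ge1$, every exchangeable $\mu^{N,N}_0$, and all $t>0$ and $1\le k\le N$,
\begin{equation}\label{main}
\cH\big(\bP^{N,k}_{[0,t]}\,\big|\,\bP^{\otimes k}_{[0,t]}\big)
\le 2^{\lceil t/\delta\rceil}\,\frac kN\Big(\cH\big(\mu_0^{N,N}\big|\mu_0^{\otimes N}\big)+1\Big).
\end{equation}
\end{theorem}

This is \cite[Theorem 1.5]{HZZ26} with $C_t=2^{\lceil t/\delta\rceil}$. The time $\delta$ is specified in \eqref{delta}.

Here is the plan. Let $H(t)$ be the entropy of all $N$ paths on $[0,t]$. Girsanov's theorem expresses $H(t)-H(s)$ as the mean square of a sum over the particles. For $t-s\le\delta$, Lemma \ref{lem:sum} bounds this mean square by $\frac12H(t)+\frac1{18}$. Hence $H+1$ at most doubles in time $\delta$.

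\begin{remark}
No result of \cite{HZZ26} is used. Besides textbook facts on stochastic calculus and entropy, we quote only the weak well-posedness of linear kinetic SDEs (Theorem \ref{thm:RZ}). This qualitative result is also what \cite{HZZ26} uses to define \eqref{IPS}. The well-posedness of \eqref{MV} and the fluctuation results are separate theorems of \cite{HZZ26}, which we do not revisit.
\end{remark}

\subsection{Structure and roadmap}
Section \ref{sec:pre} contains the one-particle estimate, the entropy identity and the second moment bound. They are combined in Section \ref{sec:proof}.

\subsection*{Notation and conventions}
\begin{itemize}
\item $\cL(Y)$ is the law of $Y$, and $\nu(f):=\int f\,\dif\nu$.
\item $\cH(\nu|P):=\nu(\log\frac{\dif\nu}{\dif P})$ if $\nu\ll P$, and $\cH(\nu|P):=\infty$ otherwise.
\item $\cE(L):=\exp(L-\frac12\langle L\rangle)$ for a continuous local martingale $L$.
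\item The drift of a weak solution is required to be a.s.\ locally integrable in time. We set $K*\mu=0$ where its integral does not converge absolutely.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

In this section the phase space is $\R^{2n}$. Later we take $n=d$ or $n=Nd$.

\subsection{Kato's class}\label{sec:kato}
For $\lambda>0$, $\beta\ge0$ and a Borel function $f$ on $\R_+\times\R^{2n}$, taken to vanish at negative times, let
\begin{align*}
\eta^{(\beta)}_\lambda(r,x,v)&:=r^{-\frac\beta2-2n}\exp\Big(-\lambda\frac{|x-rv|^2+r^2|v|^2}{r^3}\Big),\\
\cK^{(\beta)}_\lambda(f;\delta)&:=\sup_{t\ge0}\int_0^\delta\sup_{x,v}\int_{\R^{2n}}\eta^{(\beta)}_\lambda(r,y,w)\sum_\pm|f(t\pm r,x\pm y,v\pm w)|\,\dif y\,\dif w\,\dif r,
\end{align*}
where the sum is over the eight choices of signs. The class $\mK^n_\beta$ consists of those $f$ such that, for each $\lambda>0$, $\cK^{(\beta)}_\lambda(f;\delta)$ is finite at $\delta=1$ and tends to $0$ as $\delta\downarrow0$.

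If $f\in\mK^d_\beta$ and $\mu$ is a flow of probability measures, Fubini's theorem gives
\begin{equation}\label{stable}
|f|*\mu\in\mK^d_\beta,\qquad f(t,z_i)\in\mK^{Nd}_\beta,\qquad f(t,z_i-z_j)\in\mK^{Nd}_\beta\quad(i\ne j).
\end{equation}
For the last two claims, note that $\eta^{(\beta)}_\lambda$ factorizes over the particles and integrate first in the $i$-th variable. Each remaining factor has mass $(\pi/\lambda)^d$.

Our estimates involve a simpler quantity. For an $n$-dimensional Brownian motion $W$ and $f\ge0$, set
\[
G_r:=\sqrt2\Big(\int_0^rW_q\,\dif q,\;W_r\Big),\qquad
[f]_\delta:=\sup_{s\ge0}\int_0^\delta\sup_z\E f(s+r,z+G_r)\,\dif r .
\]
The Gaussian vector $G_r$ has density
\begin{equation}\label{density}
\Big(\frac{\sqrt3}{2\pi r^2}\Big)^n\exp\Big(-\frac{3|2x-rv|^2+r^2|v|^2}{4r^3}\Big)\le\eta^{(0)}_{1/6}(r,x,v).
\end{equation}
Hence $[f]_\delta\to0$ as $\delta\downarrow0$ whenever $f\in\mK^n_0$. The map $f\mapsto[f]_\delta$ is subadditive. By Fubini's theorem and the symmetry of $G_r$, for every continuous path $\omega$,
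\begin{equation}\label{shift}
[f*\mu]_\delta\le[f]_\delta,\qquad
\big[(r,z)\mapsto f(r,\omega_r-z)\big]_\delta=[f]_\delta .
\end{equation}

\subsection{Kinetic SDEs with Kato drifts}
Consider the linear equation
\begin{equation}\label{SDE}
\dif X_t=V_t\,\dif t,\qquad \dif V_t=B(t,Z_t)\,\dif t+\sqrt2\,\dif W_t .
\end{equation}
We call $B=B_0+B_1$ \emph{admissible} if $|B_1|\in\mK^n_1$, $|B_1|^2\in\mK^n_0$, and there is $\kappa$ such that $|B_0(t,0)|\le\kappa$ and $B_0(t,\cdot)$ is $\kappa$-Lipschitz for all $t$.

\begin{theorem}[Ren and Zhang {\cite[Theorems 1.4 and 4.2, Remark 1.3]{RZ25}}]\label{thm:RZ}
If $B$ is admissible, then for every initial time and initial law, \eqref{SDE} has a weak solution, and it is unique in law.
\end{theorem}

\begin{remark}
The definition of a solution in \cite{RZ25} also asks that $Z_t$ have a density for a.e.\ $t$. For additive noise this is automatic. By switching off the drift $a_r=B(r,Z_r)$ at a stopping time, we may assume $\E\int_0^\infty|a_r|\,\dif r<\infty$. Put $T_r\varphi(x,v):=\E\varphi((x+rv,v)+G_r)$ for $\varphi\in C_c^\infty$. It\^o's formula gives
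\[
\E\varphi(Z_t)=\E T_t\varphi(Z_0)+\int_0^t\E\big[a_r\cdot\nabla_vT_{t-r}\varphi(Z_r)\big]\dif r .
\]
By \eqref{density}, the kernel of $\nabla_vT_r$ has $L^1$-norm $Cr^{-1/2}$. So the right side integrates $\varphi$ against an $L^1$ function as soon as $\int_0^t(t-r)^{-1/2}\E|a_r|\,\dif r<\infty$, which holds for a.e.\ $t$.
\end{remark}

The next proof combines Khasminskii's argument with Girsanov's theorem in the usual way \cite{KR05,HZZ26}. Centering at the deterministic flow is familiar from density estimates \cite{DM10}.

\begin{lemma}[Khasminskii's estimate]\label{lem:kha}
There is $\delta_0=\delta_0(n,\kappa)>0$ such that the following holds. Let $Z$ solve \eqref{SDE} with $B$ admissible. If $\delta\le\delta_0$ and $f\ge0$ satisfy $[|B_1|^2]_\delta+2[f]_\delta\le\frac14$, then
\[
\E\exp\int_s^{s+\delta}f(r,Z_r)\,\dif r\le2\qquad\text{for all }s\ge0 .
\]
\end{lemma}

\begin{proof}
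By conditioning, we may assume that $Z_s=z$ is deterministic. Let $\theta=(\theta^x,\theta^v)$ solve $\dot\theta^x_r=\theta^v_r$, $\dot\theta^v_r=B_0(s+r,\theta_r)$, $\theta_0=z$. Put $Y:=\theta+G$, and let $(\cF_r)$ be the filtration of the Brownian motion $W$ that defines $G$.

The function $\phi:=2|B_1|^2+4f$ has $[\phi]_\delta\le\frac12$. For $q<r$, the vector $Y_r$ is the sum of an $\cF_q$-measurable vector and a copy of $G_{r-q}$ independent of $\cF_q$. Hence
\[
\E\Big[\int_q^\delta\phi(s+r,Y_r)\,\dif r\,\Big|\,\cF_q\Big]\le\frac12 .
\]
The $m$-th term in the series for $\exp\int_0^\delta\phi(s+r,Y_r)\,\dif r$ is an integral over $r_1<\dots<r_m$. By successive conditioning, its mean is at most $2^{-m}$. This proves the first of the bounds
\begin{equation}\label{two}
\E\exp\int_0^\delta\phi(s+r,Y_r)\,\dif r\le2,\qquad
\E\exp\int_0^\delta2\kappa^2|G_r|^2\,\dif r\le2 .
\end{equation}
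By Jensen's inequality, the second expectation is at most $\sup_{r\le\delta}\E\e^{2\kappa^2\delta|G_r|^2}$. Since $G_r$ is centered Gaussian with bounded covariance for $r\le1$, the second bound holds for $\delta\le\delta_0(n,\kappa)$.

Now set
\[
L:=\frac1{\sqrt2}\int_0^\cdot\big(B(s+r,Y_r)-B_0(s+r,\theta_r)\big)\cdot\dif W_r,\qquad
A:=\int_0^\delta f(s+r,Y_r)\,\dif r .
\]
Then $\langle L\rangle_\delta+2A\le\int_0^\delta\big(\kappa^2|G_r|^2+\frac12\phi(s+r,Y_r)\big)\dif r$. By \eqref{two} and Cauchy--Schwarz, $\E\e^{\langle L\rangle_\delta+2A}\le2$. In particular Novikov's condition holds. Under the density $\cE(L)_\delta$, the process $Y$ solves \eqref{SDE} started from $(s,z)$. By uniqueness in law, the expectation to be bounded equals
\[
\E\big[\cE(L)_\delta\,\e^A\big]
=\E\big[\cE(2L)_\delta^{1/2}\,\e^{\frac12\langle L\rangle_\delta+A}\big]
\le\big(\E\e^{\langle L\rangle_\delta+2A}\big)^{1/2}\le2 .\qedhere
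\]
\end{proof}

\subsection{Relative entropy}
Let $P$ be a probability measure on a Polish space $E$. We use three standard facts \cite[Lemma 1.4.3 and Theorem C.3.1]{DE97}. First, $\cH(\cdot|P)$ is convex and lower semicontinuous. Second,
\begin{equation}\label{var}
\nu(\psi)\le\cH(\nu|P)+\log P(\e^\psi)\qquad\text{for Borel }\psi\ge0 .
\end{equation}
Third, for $E$-valued random variables $Y_1,\dots,Y_N$ and $k\le N$, the chain rule reads
\begin{equation}\label{chain}
\cH\big(\cL(Y_1,\dots,Y_k)\big|P^{\otimes k}\big)=\sum_{j=1}^k\E h_j,
\end{equation}
where
\[
\nu_j:=\cL(Y_j\,|\,Y_1,\dots,Y_{j-1}),\qquad h_j:=\cH(\nu_j|P).
\]
If the $Y_j$ are exchangeable, then $\nu_j=\E[\nu_{j+1}|Y_1,\dots,Y_{j-1}]$, so $\E h_j\le\E h_{j+1}$ by convexity. In that case we obtain the well-known bound
\begin{equation}\label{sub}
\cH\big(\cL(Y_1,\dots,Y_k)\big|P^{\otimes k}\big)\le\frac kN\,\cH\big(\cL(Y_1,\dots,Y_N)\big|P^{\otimes N}\big).
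\end{equation}

We also need the classical entropy identity, together with the finiteness of its terms.

\begin{lemma}\label{lem:ent}
Let $B,B'$ be admissible with the same Lipschitz part, and let $u:=B'-B$. Let $\bQ,\bQ'$ be the laws of the corresponding solutions of \eqref{SDE}, with initial laws $\nu,\nu'$. If $\cH(\nu'|\nu)<\infty$, then for all $t\ge0$,
\[
\cH\big(\bQ'_{[0,t]}\big|\bQ_{[0,t]}\big)=\cH(\nu'|\nu)+\frac14\E_{\bQ'}\int_0^t|u(r,Z_r)|^2\,\dif r<\infty .
\]
\end{lemma}

\begin{proof}
On the canonical space, let $W$ be the driving Brownian motion under $\bQ$, and let $L:=2^{-1/2}\int_0^\cdot u(r,Z_r)\cdot\dif W_r$. Since $|u|^2\in\mK^n_0$, Lemma \ref{lem:kha} gives $\varepsilon>0$ such that $\exp\int_s^{s+\varepsilon}|u(r,Z_r)|^2\dif r$ is integrable under both laws for every $s$. So $\cE(L)$ is a $\bQ$-martingale, by Novikov's criterion on successive intervals \cite[Corollary 3.5.14]{KS91}. By Girsanov's theorem and uniqueness in law, $\bQ'_{[0,t]}$ has density $\frac{\dif\nu'}{\dif\nu}(Z_0)\,\cE(L)_t$ with respect to $\bQ_{[0,t]}$. Under $\bQ'$, the local martingale $L-\langle L\rangle$ has integrable bracket and hence mean zero. Therefore $\E_{\bQ'}\log\cE(L)_t=\frac12\E_{\bQ'}\langle L\rangle_t<\infty$, which is the claim.
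\end{proof}

\subsection{An abstract Hilbert-space second moment estimate}
Let $E$ and $P$ be as above, and let $\mH$ be a separable Hilbert space. The second inequality below is the weighted Pinsker inequality \cite{BV05}. With our cruder constant, it follows from the standard comparison with the Hellinger distance.

\begin{lemma}\label{lem:pinsker}
Let $g:E\to\mH$ be Borel with $P(\e^{\|g\|^2})\le2$. If $h:=\cH(\nu|P)<\infty$, then
\[
\nu(\|g\|^2)\le1+h,\qquad \|\nu(g)-P(g)\|^2\le8h .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{var}. In particular $P(\|g\|^2)\le1$. Let $\rho:=\dif\nu/\dif P$. Since $\rho\log\rho\ge2(\rho-\sqrt\rho)$, we have
\[
P\big((\sqrt\rho-1)^2\big)=2-2P(\sqrt\rho)\le\min(h,2).
\]
Write $\rho-1=(\sqrt\rho+1)(\sqrt\rho-1)$. By Cauchy--Schwarz,
\[
\|\nu(g)-P(g)\|^2\le2\big(\nu(\|g\|^2)+P(\|g\|^2)\big)\min(h,2)\le2(h+2)\min(h,2)\le8h .\qedhere
\]
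\end{proof}

The following law of large numbers is the main step. It assumes no independence.

\begin{lemma}\label{lem:sum}
Let $g:E\times E\to\mH$ be Borel, and suppose that for every $x\in E$,
\[
g(x,x)=0,\qquad \int_E\e^{\|g(x,y)\|^2}P(\dif y)\le2 .
\]
Put $\bar g(x):=\int_Eg(x,y)P(\dif y)$. If $Y_1,\dots,Y_N$ are $E$-valued random variables with $H:=\cH(\cL(Y_1,\dots,Y_N)|P^{\otimes N})<\infty$, then
\[
S:=\sum_{j=1}^N\big(g(Y_1,Y_j)-\bar g(Y_1)\big)\qquad\text{satisfies}\qquad \E\|S\|^2\le N(2+18H).
\]
\end{lemma}

\begin{proof}
Take $\nu_j$ and $h_j$ from \eqref{chain}, so that $\sum_j\E h_j=H$. For $j\ge2$, let $m_j$ be the conditional mean of $g(Y_1,Y_j)$ given $Y_1,\dots,Y_{j-1}$. Lemma \ref{lem:pinsker}, applied to $g(Y_1,\cdot)$ and $\nu_j$, gives
\[
\E\|g(Y_1,Y_j)\|^2\le1+\E h_j,\qquad \|m_j-\bar g(Y_1)\|^2\le8h_j .
\]
Also $\|\bar g\|\le1$. Decompose $S=M+A$, where
\[
M:=-\bar g(Y_1)+\sum_{j=2}^N\big(g(Y_1,Y_j)-m_j\big),\qquad
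A:=\sum_{j=2}^N\big(m_j-\bar g(Y_1)\big).
\]
The $N$ terms of $M$ are the initial value and the increments of a martingale, so they are orthogonal in $L^2(\Omega;\mH)$. Using this for $M$ and Cauchy--Schwarz for $A$, we get
\[
\E\|M\|^2\le1+\sum_{j=2}^N(1+\E h_j)\le N+H,\qquad
\E\|A\|^2\le N\sum_{j=2}^N8\,\E h_j\le8NH .
\]
Thus $\E\|S\|^2\le2(N+H)+16NH\le N(2+18H)$.
\end{proof}

\begin{remark}
A subgaussian estimate of the kind proved in \cite{HZZ26} follows by duality, although we do not need it. View $F:=\|S\|^2/(18N)$ as a function on $E^N$. Lemma \ref{lem:sum}, applied to the law proportional to $\e^{F\wedge R}P^{\otimes N}$, gives $\log P^{\otimes N}(\e^{F\wedge R})\le\frac19$. Letting $R\to\infty$ yields $P^{\otimes N}(\e^F)\le\e^{1/9}$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $H(t):=\cH(\bP^{N,N}_{[0,t]}|\bP_{[0,t]}^{\otimes N})$. We may assume that $H(0)=\cH(\mu_0^{N,N}|\mu_0^{\otimes N})$ is finite. Fix $\delta>0$ such that
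\begin{equation}\label{delta}
\delta\le\delta_0(d,\kappa_0),\qquad 2[|b_1|^2]_\delta+20[|K|^2]_\delta\le\tfrac14 .
\end{equation}
Let $0\le s<t\le s+\delta$.

\smallskip\noindent\emph{Step 1: The entropy increment.}
By \eqref{stable} and the bound $|K*\mu|^2\le|K|^2*\mu$, the drift $b+K*\mu$ is admissible on $\R^{2d}$. Likewise, the drift of \eqref{IPS} and that of $N$ independent copies of $Z$ are admissible on $\R^{2Nd}$, and they have the same Lipschitz part. Along the particle system, their difference has components
\[
u^i_r:=\frac1N\sum_{j=1}^N\Big(K(r,Z^{N,i}_r-Z^{N,j}_r)-(K*\mu)(r,Z^{N,i}_r)\Big).
\]
The particle paths are exchangeable, by uniqueness in law. So Lemma \ref{lem:ent} shows that $H(t)<\infty$ and
\begin{equation}\label{increment}
H(t)-H(s)=\frac N4\,\E\int_s^t|u^1_r|^2\,\dif r .
\end{equation}

\smallskip\noindent\emph{Step 2: The interaction error.}
Let $E:=C([0,t];\R^{2d})$, $P:=\bP_{[0,t]}$ and $\mH:=L^2([s,t];\R^d)$. For $\omega\in E$, put $f(r,z):=9|K(r,\omega_{r\wedge t}-z)|^2$. By \eqref{shift} and \eqref{delta},
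\[
[|b_1+K*\mu|^2]_\delta+2[f]_\delta\le2[|b_1|^2]_\delta+20[|K|^2]_\delta\le\tfrac14 .
\]
Lemma \ref{lem:kha}, applied to $Z$, therefore gives
\begin{equation}\label{frozen}
\int_E\exp\Big(9\int_s^t|K(r,\omega_r-\omega'_r)|^2\,\dif r\Big)P(\dif\omega')\le2\qquad\text{for every }\omega\in E .
\end{equation}

Define $g(\omega,\omega')\in\mH$ to be the function $r\mapsto3K(r,\omega_r-\omega'_r)$ if this is square integrable on $[s,t]$, and $0$ otherwise. By \eqref{frozen}, for each $\omega$ the second case occurs only on a $P$-null set of $\omega'$. Since $\bP^{N,N}_{[0,t]}\ll P^{\otimes N}$, almost surely it does not occur for any pair of particles either.

The map $g$ satisfies the hypotheses of Lemma \ref{lem:sum}, by \eqref{frozen} and $K(r,0)=0$. By Fubini's theorem, $\bar g(\omega)$ is the function $r\mapsto3(K*\mu)(r,\omega_r)$. With $Y_j:=Z^{N,j}_{[0,t]}$, the sum in Lemma \ref{lem:sum} is thus $S=3Nu^1$, and the lemma yields
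\begin{equation}\label{error}
9N^2\,\E\int_s^t|u^1_r|^2\,\dif r\le N\big(2+18H(t)\big).
\end{equation}

\smallskip\noindent\emph{Step 3: Conclusion.}
By \eqref{increment} and \eqref{error},
\[
H(t)-H(s)\le\tfrac1{18}+\tfrac12H(t).
\]
As $H(t)$ is finite, it follows that $H(t)+1\le2(H(s)+1)$ whenever $0\le s<t\le s+\delta$. By induction,
\[
H(t)\le2^{\lceil t/\delta\rceil}\big(H(0)+1\big)\qquad\text{for all }t>0 .
\]
Combining this with \eqref{sub} gives \eqref{main}.\qed

\end{document}
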